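\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\xx}{\mathbf x}\newcommand{\yy}{\mathbf y}
\newcommand{\kk}{\mathbf k}\newcommand{\qq}{\mathbf q}
\newcommand{\nn}{\mathbf n}\newcommand{\ee}{\mathbf e}
\newcommand{\e}{\varepsilon}\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}\newcommand{\om}{\omega}
\newcommand{\per}{\mathrm{per}}
\newcommand{\LL}{\mathcal L}\newcommand{\NN}{\mathcal N}
\newcommand{\KK}{\mathcal K}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{The Quantum Phase Transition of an Interacting\\ Fermionic Chain: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bonetto and Mastropietro that a weakly interacting fermionic chain is a Luttinger liquid arbitrarily close to the metal--insulator transition. Above the Fermi energy we integrate a retarded propagator, and no renormalization is needed. Below it, the marginal couplings are controlled by the commutation relation between dilations and translations of momentum space. This replaces the vanishing of the beta function, which the earlier proof takes from the literature. We quote only the Brydges--Battle--Federbush formula and a determinant bound.
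\end{abstract}

\section{Introduction}

\subsection{The spin chain and its fermionic form}

An anisotropic spin chain has a quantum phase transition at the field which saturates its magnetization \cite{S}. The Jordan--Wigner transformation turns it into the metal--insulator transition of spinless fermions on $\mathbb Z/L\mathbb Z$, with Hamiltonian
\begin{equation}
H=\sum_x\Big[(1-r)n_x-\tfrac12(a^+_{x+1}a^-_x+a^+_xa^-_{x+1})\Big]-\la\sum_{x\ne y}v(x-y)n_xn_y .
\end{equation}
Here $n_x=a^+_xa^-_x$ and the field is $h=-1+r$. The potential $v$ is real and even, satisfies $|v(x)|\le e^{-\kappa|x|}$, and is periodized on the ring. A term with $x=y$ would only shift $r$.

Write $\xx=(x_0,x)$ and $a^\pm_\xx=e^{x_0H}a^\pm_xe^{-x_0H}$. The two point Schwinger function at inverse temperature $\beta$ is
\[
\hat S_{L,\beta}(\kk)=\int_0^\beta dx_0\sum_xe^{i\kk\cdot\xx}\langle a^-_\xx a^+_{\mathbf 0}\rangle_{L,\beta},
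\qquad k_0\in\tfrac\pi\beta(2\mathbb Z+1),\quad k\in\tfrac{2\pi}L\mathbb Z\cap[-\pi,\pi),
\]
where $\kk=(k_0,k)$. We set $\hat S=\lim_{\beta\to\infty}\lim_{L\to\infty}\hat S_{L,\beta}$.

\subsection{The transition without interaction}

For $\la=0$ one has $\hat S_{L,\beta}=1/D$, with
\[
D(\kk)=-ik_0+1-\cos k-r .
\]
If $r<0$ this function has no zero, and the chain is an insulator. If $0<r<1$ it vanishes linearly at the Fermi points $(0,\pm p_0)$, where $\cos p_0=1-r$. As $r\downarrow0$ the two points merge, and the Fermi velocity $\sin p_0$ tends to zero like $\sqrt r$.

\subsection{The transition with interaction}

Luttinger liquid behavior was established by Renormalization Group (RG) methods in \cite{BGPS,BM1}, for $\la$ small compared with the Fermi velocity. Bonetto and Mastropietro \cite{BoM} removed this restriction. Their proof uses two renormalized Gallavotti--Nicol\`o tree expansions, each with its own running couplings. It then fixes a counterterm and solves an inversion problem for the Fermi momentum. It also quotes the vanishing of the Luttinger beta function, which is a long theorem by itself. That theorem comes either from the exact solution \cite{ML}, as in \cite{BGPS}, or from Ward identities, correction identities and a Dyson equation for a reference model \cite{BM2}. Tree expansions are also used in the recent study \cite{GMRT} of a transition in dimer models.

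We prove the theorem of \cite{BoM} without these tools. For $0<r<1$ and integers $x,y\ge1$ let $f(x)=\sin(p_0x)/\sin p_0$ and $\KK(x,y)=\min(x,y)$, and define
\begin{equation}\label{b}
A=\sum_{n\ge0}(2\la)^n\langle f,v(\KK v)^nf\rangle,\qquad b=\frac{4(2-r)}{\pi^2}A^2 .
\end{equation}
This two-body scattering series converges for small $\la$, because $|f(x)|\le x$ and $\KK(x,y)\le xy$.

\begin{theorem}\label{main}
There are $\la_0,C>0$, depending only on $\kappa$, such that the following holds for $|r|<1$, $|\la|<\la_0$, $L\ge\beta\ge1$ and all $\kk$, with $|R_S|,|R_\nu|,|R_\eta|\le C$.
\begin{enumerate}
\item If $r>0$, then
\[
\hat S_{L,\beta}(\kk)=\frac{\big[\min\{1,\,k_0^2+(1-\cos k-\nu)^2\}\big]^{\eta}}{-ik_0+1-\cos k-\nu}\,(1+\la R_S),
\]
where $\nu=r+\la rR_\nu$ and $\eta=b\la^2r+\la^3r^{3/2}R_\eta$ do not depend on $L,\beta,\kk$.
\item If $r=0$, then $\hat S_{L,\beta}(\kk)=(1+\la R_S)/(-ik_0+1-\cos k)$.
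\item If $r<0$, then $|\hat S_{L,\beta}(\kk)|\le C/|r|$.
\end{enumerate}
Away from the zeros of the denominators, the limit $\hat S$ exists and obeys the same formulas.
\end{theorem}

This is Theorem 1.1 of \cite{BoM}, whose sign convention corresponds to $-\hat S(-k_0,k)$. The factor $\alpha=1+O(\la)$ which multiplies the dispersion there can be absorbed in $R_S$, so we take $\alpha=1$. Three points of that statement need adjusting.

(a) The minimum with $1$ is immaterial for bounded $k_0$. It is necessary for large $k_0$, since $-ik_0\hat S\to1$.

(b) We assume $L\ge\beta\ge1$, which includes the order of limits used in \cite{BoM}. Item 1 needs some such condition: at fixed $L$ and $\beta\to\infty$ the singularities are simple poles, not anomalous powers.

(c) In \cite{BoM}, $b$ is called a positive constant. By \eqref{b},
\[
b=\frac2{\pi^2}\Big(\sum_{x\in\mathbb Z}x^2v(x)\Big)^2+O(|\la|+r),
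\]
and the leading term is positive unless the second moment of $v$ vanishes. The correction cannot be dropped if the remainder is to be $O(\la^3r^{3/2})$. For the $XXZ$ chain with $v(\pm1)=\frac12$, one finds $b=(2-r)/[\pi^2(1-\la)^2]$.

\medskip
The proof rests on two observations. In Section 2 we integrate the energies above $|r|$ with a propagator that goes only forward in time. Every effective monomial then contains at least four fields and two gradients, and is irrelevant. In Section 3 we treat the lower energies. Translating the Fermi points defines four vector fields on the space of interactions, and an RG step of ratio $\g$ multiplies each of them by exactly $\g$. But there are only two expanding directions. The resulting linear relations have asymptotically conserved coefficients, and these determine the marginal couplings (Lemma \ref{inv}).

The division into two regimes and the gain from the Pauli principle are due to \cite{BoM}. Causality is used there at $r=0$ to cancel a mass term, and is familiar from the dilute gas \cite{S}. The norms and the treatment of gradients as separate fields follow \cite{GK,GMR}. Adjusting the Fermi points at each step is an idea from \cite{BGM}. That gauge invariance and its anomaly protect the coupling is the insight of \cite{MD,BM2}, and our vector fields are redundant perturbations in the sense of \cite{W}. The link between exponents and two-body scattering is known in physics \cite{AHNS}. We are not aware of an earlier use of the argument in Lemma \ref{inv}.

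\section{Renormalization Group integration: the parabolic regime}

We choose $\g$ large, then $B$ large, then $\la_0$ small. Constants $C_0$ are numerical, $C_\g$ depend only on $\g$, and $C,c$ may depend on $\g,B,\kappa$. Fix an even function $\chi_0$ of Gevrey class $3/2$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. Compactly supported functions of this class have Fourier transforms $O(e^{-c|\xx|^{2/3}})$.

\subsection{Grassmann integrals}

An \emph{interaction} is a series $V=\sum_{n\ge2}\int W(\xx_1,\dots,\xx_n)\psi_{\xx_1}\cdots\psi_{\xx_n}$ in Grassmann fields, with as many $\psi^+$ as $\psi^-$. The fields may carry a label from a finite set. Time is continuous, space is a line or a lattice of mesh at most $1$, and the kernels are antisymmetric measures. Let $W^*$ be the least translation invariant majorant of $|W|$, and set
\[
\|V\|_a=\sum_{n,\ \rm labels}(aB)^n\int e^{a\sqrt{\diam(\xx_1,\dots,\xx_n)}}\,W^*\,d\xx_2\cdots d\xx_n,\qquad \|V\|=\|V\|_3 .
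\]
For a covariance $\langle\psi^-_\xx\psi^+_\yy\rangle=\Gamma(\xx-\yy)$ define, as a power series in $V$ and without the constant term,
\[
T_\Gamma V(\psi)=-\log\int P_\Gamma(d\zeta)\,e^{-V(\psi+\zeta)} .
\]
Then $T_\Gamma T_{\Gamma'}=T_{\Gamma+\Gamma'}$. The linear part of $T_\Gamma$ is the sum of all self-contractions, denoted by $e^{\Delta_\Gamma}$. We use two published results.

\emph{The Brydges--Battle--Federbush formula} \cite{Br,GK,Le}. The truncated expectation of $n$ monomials is a sum over the sets of $n-1$ contractions which join them into a tree. Up to a sign, each term is the product of the tree covariances, times a probability average of the determinant $\det[\langle e_i,e_{i'}\rangle\Gamma(\xx-\yy)]$ of the other contracted fields. Here $e_i$ is a unit vector attached to the $i$-th monomial.

\emph{The Pedra--Salmhofer bound} \cite[Theorem 1.3]{PS}. Suppose the covariance is a finite sum of terms $\langle\phi_\xx,\phi'_\yy\rangle$ or $\langle\phi_\xx,\phi'_\yy\rangle1_{t(\xx)>t'(\yy)}$, where $t,t'$ are real functions and the vectors in the $l$-th term have norm at most $K_l$. Then such a determinant of order $m$ is at most $(\sum_lK_l)^{2m}$.

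Kernels on the plane also define an interaction on a torus: extend the fields by the boundary conditions and restrict $\xx_1$ to one cell. Summing over periods unfolds the tree lines. Integration on the torus is therefore represented on the plane by the same formula, with $\Gamma$ on the tree lines and its periodization $\Gamma^\per$ in the determinants. We call this map $T^\per_\Gamma$, and denote the shorter side of the torus by $s$.

Call $\Gamma$ \emph{regular} if $|\Gamma(\xx)|\le Ke^{-5\sqrt{|\xx|}}$ and $|\hat\Gamma(\kk)|\le K(1+|\kk|)^{-3}$. In all our applications $K$ depends only on $\g$.

\begin{lemma}\label{step}
Let $\Gamma$ be regular, or $1_{x_0>0}$ times a regular function supported in $|x_0|\le2$. Let $1\le a'\le a-\frac14$, $a\le4$, $s\ge1$, and let $B$ be large. Then $T_\Gamma$ is analytic in $V$ and $\Gamma$, from a ball of $\|\cdot\|_a$ into $\|\cdot\|_{a'}$, and
\[
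\|T_\Gamma V-e^{\Delta_\Gamma}V\|_{a'}\le C\|V\|_a^2,\qquad \|e^{\Delta_\Gamma}V-V\|_{a'}\le C_\g B^{-2}\|V\|_a .
\]
The same holds on the torus, and $\|T^\per_\Gamma V-T_\Gamma V\|_{a'}\le Ce^{-c\sqrt s}\|V\|_a$.
\end{lemma}

\begin{proof}
The Fourier transform writes a regular covariance and its periodization as scalar products. In the case with $1_{x_0>0}$, reduce the times to one period; then $\Gamma^\per$ is one ordered term plus boundedly many scalar products. So all convex combinations of $\Gamma$ and $\Gamma^\per$ have a determinant bound $K_1^{2m}$, with $K_1=K_1(K)$.

Put $h=B/16$ and assume $K_1\le h$. There are $(n-2)!/\prod(d_i-1)!$ trees with degrees $d_i$, and $\sum d_i=2(n-1)$. A monomial with $m$ fields supplies $d$ tree fields in at most $m!/(m-d)!$ ways. Each of its other fields is external, with weight $a'B$, or lies in the determinant, with weight $K_1$. We have
\[
\sum_dd\binom md h^d(a'B+K_1)^{m-d}\le(a'B+K_1+2h)^m\le(aB)^m ,
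\]
and $\sqrt{\diam}$ is subadditive along the tree. Hence the term of order $n$ has norm at most $C^{n-1}\|V\|_a^n$. For $n=1$ this remains true for $t\Gamma$ with $|t|\le(h/K_1)^2$, and Schwarz's lemma gives the second bound.

For the last bound, the terms whose points have diameter above $s/2$ gain $e^{-c\sqrt s}$ from the weight. In the others, the entries of the two determinants differ by at most $Ce^{-\sqrt s}$. Interpolate linearly and expand the derivative in cofactors. Their number is absorbed by doubling $K_1$.
\end{proof}

\subsection{Integration of the retarded propagator}

The interaction of the chain is $V=-\la\int dx_0\sum_{x,y}v(x-y)\psi^+_x\psi^-_x\psi^+_y\psi^-_y$. By anticommutation we may replace $\psi_y^\pm$ with $\psi^\pm_y-\psi^\pm_x$, which is a sum of lattice gradients. We regard $\psi$ and $\nabla\psi$ as two labels of one field. Every monomial of $V$ then has the form $\psi^+\nabla\psi^+\psi^-\nabla\psi^-$, and $\|V\|_4\le C|\la|$.

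Let $\ell=\g^N$ be the largest power of $\g$ with $\ell^2\le\min(\beta,1/|r|)$, and put $\e=|\la|/\ell$. Define
\[
G(\xx)=1_{x_0>0}\,\chi_0(x_0/\ell^2)\int_{-\pi}^\pi\frac{dk}{2\pi}\,e^{-ikx-x_0(1-\cos k-r)} .
\]
``In units $\ell$'' means that $x_0,x,\psi,\nabla\psi$ are measured in units $\ell^2,\ell,\ell^{-1/2},\ell^{-3/2}$.

\begin{lemma}\label{first}
Let $W=T_GV$ and $W^\per=T^\per_GV$, in units $\ell$. For every large $B$ and for small complex $\la$, these are analytic in $\la$, and
\[
\|W\|\le C\e,\qquad\|W^\per-W\|\le C\e\,e^{-c\sqrt\beta/\ell}.
\]
\end{lemma}

\begin{proof}
Write $G=G_0+\dots+G_N$, where $G_0$ has the cutoff $\chi_0(x_0)$ and $G_i$ has the cutoff $\chi_0(\g^{-2i}x_0)-\chi_0(\g^{2-2i}x_0)$. Lemma \ref{step} applies to $G_0$. In units $\g^i$, the covariance $G_{i+1}$ and its gradients are regular, being heat kernels cut off smoothly to $1\le x_0\le2\g^2$.

Let $W_i=T_{G_0+\dots+G_i}V$, in units $\g^i$. Then $\|W_0\|\le C|\la|$ and $W_{i+1}=\sigma_1T_{G_{i+1}}W_i$, where $\sigma_1$ is the change of units. This map has norm at most $C_\g$ from $\|\cdot\|_1$ to $\|\cdot\|_3$. It multiplies the norm of a monomial with $n$ fields and $m$ gradients by at most $\g^{3-n/2-m}$.

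Time increases strictly along the lines of a Feynman graph of $W_i$, so the graph has no oriented cycle. Therefore some vertex has both its fields of type $\psi^-$ external, and some vertex has both its fields of type $\psi^+$ external. Thus \emph{$W_i$ contains only monomials with $n\ge4$ and $m\ge2$}.

We may consequently discard all other monomials when estimating $W_{i+1}$, and in particular the self-contractions of quartic terms. The linear part of the recursion then has norm at most $\g^{-1}$ on quartic terms, and at most $\g^{-2}+C_\g B^{-2}\le\g^{-1}$ on the others. Hence
\begin{equation}\label{rec}
\|W_{i+1}\|\le\g^{-1}\|W_i\|+C\|W_i\|^2 ,
\end{equation}
which gives $\|W_i\|\le C|\la|\g^{-i}$.

On the torus the shorter side is $s_i=\beta\g^{-2i}\ge1$. By Lemma \ref{step}, the differences $d_i=\|W_i^\per-W_i\|$ satisfy $d_0\le C|\la|e^{-c\sqrt{s_0}}$ and
\begin{equation}\label{shadow}
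d_{i+1}\le Cd_i+C\|W_i\|e^{-c\sqrt{s_i}} .
\end{equation}
Going backwards from any step, $s_i$ grows geometrically, so $e^{-c\sqrt{s_i}}$ beats every power of $C$ and of $\g$. By induction, $d_i\le C|\la|\g^{-i}e^{-c\sqrt{s_i}}$.
\end{proof}

\subsection{The critical point and the insulating phase}

If $\beta r\le10$, put $\chi_*=\chi_0(\beta|D|)$; this vanishes at all allowed momenta. If $\beta r>10$, put
\[
\chi_*(\kk)=\sum_{\om=\pm}\chi\Big(\frac{k_0}{E_*},\frac{k-\om p_0}{p_*}\Big),\qquad
\chi(\kk)=\chi_0(|\kk|),\quad E_*=\frac r{10},\quad p_*=\frac{E_*}{\sin p_0}.
\]
Note that $E_*\le p_*\le\min(p_0,1)/10$. An integration by parts gives
\[
\frac1D=\hat G+\hat\Gamma_*+\frac{\chi_*}D,\qquad
\hat\Gamma_*=\frac{\Phi(\ell^2D)-\chi_*}D,\qquad \Phi(z)=-\int_1^2\chi_0'(t)e^{-tz}dt .
\]
The function $\Phi$ is entire, $\Phi(0)=1$, and $\Phi$ decays rapidly in $\operatorname{Re}z\ge-1$. Moreover $\chi_*=1$ where $|D|\le c\ell^{-2}$. So, in units $\ell$, $\hat\Gamma_*$ is a rapidly decaying Gevrey function, and $\Gamma_*$ is regular together with its gradients.

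Let $\Sigma(\kk)$ be the quadratic coefficient of $T^\per_{\chi_*/D}T^\per_{\Gamma_*}W^\per$, in the original units. Then
\begin{equation}\label{S}
\hat S_{L,\beta}=\frac1D-\frac\Sigma{D^2}.
\end{equation}
Indeed, the two sides have the same Taylor series in $\la$, by Duhamel's formula and Wick's rule. The equal time conventions agree because all propagators are left continuous in time. Both sides are meromorphic in $|\la|<\la_0$, since the last integral involves finitely many variables.

Suppose $\beta r\le10$. The last integral is then absent, and Lemmas \ref{step} and \ref{first} give
\begin{equation}\label{Sig}
|\Sigma(\kk)|\le C\e\,\ell^{-2}(1+\ell|k|)^2 ,
\end{equation}
where the last factor accounts for the gradients. Since $|D|\ge\max(\pi/\beta,-r)$, we have $\ell^{-2}+k^2\le C|D|$. Therefore
\begin{equation}\label{free}
\hat S_{L,\beta}=(1+O(\e))/D .
\end{equation}
This proves items 2 and 3 of Theorem \ref{main}.

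\section{Renormalization Group integration: the Luttinger regime}

Now let $r>0$ and $\ell^2\le1/r<\g^2\ell^2$, so that $\e$ is comparable to $|\la|\sqrt r$. We first work on the plane, where nothing depends on $L$ or $\beta$. We return to the torus in Section \ref{two}.

\subsection{Quasi-particles and localization}

Write the remaining field as
\[
\psi^\pm_\xx=p_*^{1/2}\sum_{\om=\pm}e^{\pm i\om p_0x}\,\psi^\pm_\om(E_*x_0,p_*x).
\]
The fields $\psi_\om$ live on $\mathbb R^2$, with momenta $\kk=(k_0,k_1)$. After $j$ steps their covariance will be $\chi/D_j$, where
\[
D_{j,\om}(\kk)=\g^jE_*^{-1}D(\g^{-j}E_*k_0,\ \om p_0+\g^{-j}p_*k_1)=D_{\infty,\om}(\kk)+O(\g^{-j}),
\]
and $D_{\infty,\om}=-ik_0+\om k_1$.

We identify two interactions if they agree on all fields with momenta in the \emph{disc} $|\kk|<3$. Norms are infima over representatives. We may thus multiply every field by a fixed Gevrey cutoff equal to $1$ on the disc. This turns lattice kernels into continuum kernels, and derivatives into bounded multipliers.

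Let $V_0$ be $T_{\Gamma_*}W$ in these variables. The substitution shrinks distances by a factor of at least $10$, and costs at most $C_\g$ per field. Lemma \ref{first}, applied with a larger $B$, gives $\|V_0\|\le C\e$.

The interaction at step $j$ will be invariant under time translations and under the lattice translation
\[
\psi^\pm_\om(\xx)\mapsto e^{\pm i\om p_j}\psi^\pm_\om\big(\xx+(0,\g^{-j}p_*)\big),\qquad\text{for some $p_j$ with }|p_j-p_0|\le p_* .
\]
A monomial is \emph{neutral} if it has as many $\psi^+_\om$ as $\psi^-_\om$ for each $\om$. Let $\Pi$ keep the neutral monomials and average them over translations; then $\|\Pi\|\le1$. The discs are small and momentum is conserved modulo $2\pi$. Hence $V-\Pi V$ has no quadratic terms and no neutral quartic terms.

Expanding $\Pi V$ at zero momentum, to first order in degree two and to order zero in degree four, defines the local part
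\[
\LL V=\sum_\om\int\psi^+_\om\big(m_\om+z_\om D_{\infty,\om}+\delta_\om\,\om k_1\big)\psi^-_\om+g\int\psi^+_+\psi^-_+\psi^+_-\psi^-_- .
\]
We write $V^\flat$ for $V$ minus its $\delta$ and $g$ terms. The chain has real kernels and is invariant under spatial reflection. Interactions with these two properties will be called \emph{symmetric}. For them $m,z,\delta$ are real and independent of $\om$.

Let $\sigma$ be the dilation $\psi(\xx)\mapsto\g^{-1/2}\psi(\xx/\g)$. It multiplies $m$ by $\g$ and fixes $z,\delta,g$. Moreover
\begin{equation}\label{dil}
\|\LL V\|_3\le C_0\|V\|_1,\qquad\|\sigma V\|_3\le C_0\g\|V\|_1,\qquad\|\sigma(1-\LL)V\|_3\le C_0\g^{-1}\|V\|_1 .
\end{equation}
The first bound is immediate. The dilation multiplies a monomial of degree $n$ by $\g^{2-n/2}$ and divides diameters by $\g$. This gives the second bound, and the third for $n\ge6$. In a quartic monomial, move all fields to $\xx_1$; by the Pauli principle only the $g$ term survives. In a quadratic monomial, expand to first order. The Taylor remainders carry one and two derivatives respectively, and as many factors of the diameter, which the weight absorbs. After the dilation each derivative is $\g^{-1}$ times a bounded multiplier. This proves \eqref{dil}.

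\subsection{The Renormalization Group map}

Let $M(\kk)$ be a $2\times2$ matrix with determinant $1$ and $M_{22}\ne0$, one for each $\om$. Define
\[
(M\cdot V)(\psi)=\int\psi^+\frac{M_{12}}{M_{22}}\psi^-+\big(T_{M_{21}/M_{22}}V\big)(\psi/M_{22}).
\]
Lower triangular, upper triangular and diagonal factors thus integrate, add a quadratic form, and multiply the fields. We have the group law
\begin{equation}\label{group}
M'\cdot(M\cdot V)=(M'M)\cdot V .
\end{equation}
Apart from $T_\Gamma T_{\Gamma'}=T_{\Gamma+\Gamma'}$ and linear changes of variables, this says only that
\[
T_\Gamma\Big(V+\int\psi^+Q\psi^-\Big)=\int\psi^+\frac Q{1+\Gamma Q}\psi^-+\big(T_{\Gamma/(1+\Gamma Q)}V\big)\Big(\frac\psi{1+\Gamma Q}\Big).
\]
This is the completion of a square, and holds order by order in $V$.

To a cutoff $\chi$ and a dispersion $D$ associate
\[
M(\chi,D)=\begin{pmatrix}1&-D\\(1-\chi)/D&\chi\end{pmatrix}.
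\]
We pass from the covariance $\chi/D$ to $\chi'/D'$ by acting on $V$ with $M=M(\chi',D')M(\chi,D)^{-1}$. By \eqref{group}, the composition of two such passages is again one. The relevant entries are
\begin{equation}\label{entries}
M_{12}=D-D',\qquad M_{21}=\frac{\chi(1-\chi')}{D'}-\frac{\chi'(1-\chi)}D,\qquad M_{22}=1+\frac{(1-\chi')(D-D')}{D'} .
\end{equation}

On a torus, the full integration $T_{\chi/D}$ is the action of $M(0,D)M(\chi,D)^{-1}$. The matrix $M(0,D')M(0,D)^{-1}$ is upper triangular, with first row $(D'/D,\,D-D')$. So the quadratic coefficients $\Sigma$ of $T_{\chi/D}V$ and $\Sigma'$ of $T_{\chi'/D'}(M\cdot V)$ satisfy
\begin{equation}\label{same}
\frac1{D'}-\frac{\Sigma'}{D'^2}=\frac1D-\frac\Sigma{D^2}.
\end{equation}
For the same reason the value at $\psi=0$, as a function of any spectator fields, changes only by a constant.

Given $Z$ near $1$ and small vectors $\qq=(\qq_+,\qq_-)$, take
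\[
D=D_j,\qquad\chi'_\om(\kk)=\chi(\g(\kk-\qq_\om)),\qquad D'_\om(\kk)=ZD_{j,\om}(\kk-\qq_\om).
\]
Apply $M$, and then substitute $\psi^\pm_\om(\xx)\mapsto(\g Z)^{-1/2}e^{\pm i\qq_\om\cdot\xx}\psi^\pm_\om(\xx/\g)$. The new covariance is $\chi/D_{j+1}$, and we call the new interaction $R^j_{\g,Z,\qq}V$. For symmetric $V$ we choose the parameters which cancel $m$ and $z$:
\[
F_jV=R^j_{\g,Z,\qq}V\quad\text{with}\quad Z=1+z(V),\quad\qq_\om=(0,-\om\,m(V)).
\]
The flow is $V_{j+1}=F_jV_j$. It preserves the symmetries, with $p_{j+1}=p_j-\g^{-j}p_*m(V_j)$.

\begin{lemma}\label{contr}
On a small ball, $\Pi F_j$ is smooth uniformly in $j$, and $F_j0=0$. On the range of $\Pi$, $F_j-F_\infty=O(\g^{-j})$ in $C^2$. Moreover
\begin{align}
\|(1-\Pi)F_jV\|&\le C_0\g^{-1}\|(1-\Pi)V\|,\label{c1}\\
\|(F_\infty V-F_\infty U)^\flat\|&\le C_0\g^{-1}\|V-U\|&&(V,U\in\operatorname{Ran}\Pi).\label{c2}
\end{align}
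For fixed $Z,\qq$, the differential of $R=R^\infty_{\g,Z,\qq}$ on $\operatorname{Ran}\Pi$ satisfies
\begin{equation}\label{c3}
\|dR(V)w\|_2\le C_0\|w\|_2\qquad\text{if }m_\pm(w)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $R^j=\sigma\NN$. The entries \eqref{entries} are Gevrey functions, which we cut off outside the disc. They are smooth in $(Z,\qq)$ and converge as $j\to\infty$ at rate $\g^{-j}$. At $Z=1$, $\qq=0$ we have $M_{12}=0$ and $M_{22}=1$. Since $M_{21}$ is supported inside the disc, $R^j$ respects our identification of interactions.

The phases $e^{\pm i\qq_\om\cdot\xx}$ act by an isometry $\tau_\qq$ which commutes with $\Pi$. In a neutral monomial the total phase is at most $n|\qq|\diam$. So on $\operatorname{Ran}\Pi$ the map $\tau_\qq$ is smooth in $\qq$, from $\|\cdot\|_a$ to $\|\cdot\|_{a'}$ for $a'<a$. With Lemma \ref{step} this gives the claims of smoothness and convergence. It also shows that, for $B$ large and $V,Z-1,\qq$ small,
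\begin{equation}\label{near}
\|d\NN(V)w-\tau_\qq w\|_1\le\g^{-2}\|w\|_2 .
\end{equation}
On $\operatorname{Ran}\Pi$ we may replace $\tau_\qq$ by $1$ here.

Now \eqref{c3} follows from \eqref{dil} and \eqref{near}. So does \eqref{c1}, by comparing $V$ with $\Pi V$: they have the same parameters $Z,\qq$, and $\LL\tau_\qq(1-\Pi)V=0$. Finally, our choice of parameters gives $M_{12}=-m-zD_\infty$ to first order. Hence $dF_\infty(V)w$ equals $\sigma(1-\LL)w$, plus the $\delta$ and $g$ terms of $w$, plus an error of norm at most $C_0\g^{-1}\|w\|$. This gives \eqref{c2}.
\end{proof}

\subsection{Control of the marginal couplings}

It remains to control $\delta$ and $g$. In the next lemma $j=\infty$, and the interactions are neutral and translation invariant but need not be symmetric.

\begin{lemma}\label{inv}
On a small ball of $\|\cdot\|$ there are analytic maps $\rho$, with values in $\mathbb C^2$, and $w$, with values in the space of $\|\cdot\|_2$, which vanish at $0$ and have the following properties. If $V'=R^\infty_{\g,Z,\qq}V$, then
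\begin{equation}\label{lyap}
\|w(V')\|_2\le\tfrac14\|w(V)\|_2,\qquad|\rho(V')-\rho(V)|\le C\|w(V)\|_2 .
\end{equation}
If $V,U$ are symmetric, then
\begin{equation}\label{coord}
\|V-U\|\le C|\rho(V)-\rho(U)|+C_0\|(V-U)^\flat\| .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $\infty$. For a direction $\nn=(\nn_+,\nn_-)$ define
\[
u_\nn(V)=\frac d{dt}R_{1,1,t\nn}V\Big|_{t=0},
\]
where $R_{1,1,\qq}$ is the map of the previous subsection with $\g$ and $Z$ replaced by $1$. As in Lemma \ref{contr}, $u_\nn$ is analytic from $\|\cdot\|_3$ to $\|\cdot\|_2$. It is linear in $\nn$, and we extend it linearly to complex $\nn$.

The group law \eqref{group} gives
\[
R_{\g,Z,\qq}\circ R_{1,1,t\nn}=R_{\g,Z,\qq+t\nn}=R_{1,1,\g t\nn}\circ R_{\g,Z,\qq}.
\]
Indeed, all three maps pass to the cutoff $\chi(\g(\kk-\qq-t\nn))$ and the dispersion $ZD(\kk-\qq-t\nn)$, and then make the same substitution. The identity holds on any smaller disc when $t$ is small. Differentiating at $t=0$, we obtain
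\begin{equation}\label{key}
dR(V)\,u_\nn(V)=\g\,u_\nn(V').
\end{equation}

Near $\kk=0$ we have $M_{21}=0$ and $M_{22}=1$. If $\Sigma_\om$ is the quadratic coefficient of $V$, then \eqref{entries} gives
\begin{equation}\label{mass}
m_\om(u_\nn(V))=D_\om(\nn_\om)+\nn_\om\cdot\nabla\Sigma_\om(0)+m_\om(\Delta_{\dot\Gamma}V),\qquad
\dot\Gamma=\frac{\nn\cdot\nabla\chi}D+\frac{\chi(1-\chi)D(\nn)}{D^2}.
\end{equation}
The last term is the single self-contraction of the quartic part of $V$.

Let $\ee^\om$ be the direction with component $(0,\om)$ on the branch $\om$ and zero on the other. Then $u_{\ee^\om}(0)=\int\psi^+_\om\psi^-_\om$. From now on let $\nn$ have $\nn_+=(1,i)$ and $\nn_-=0$. Then $D_+(\nn_+)=0$, so $u_\nn(0)=0$. For small $V$ there is a unique $\rho(V)\in\mathbb C^2$ such that
\[
w(V)=u_\nn(V)-\sum_\om\rho_\om(V)\,u_{\ee^\om}(V)\qquad\text{has}\qquad m_\pm(w(V))=0 .
\]
By \eqref{key},
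\[
w(V')+\sum_\om\big(\rho_\om(V')-\rho_\om(V)\big)u_{\ee^\om}(V')=\g^{-1}dR(V)\,w(V).
\]
By \eqref{c3} the right side has norm at most $C_0\g^{-1}\|w(V)\|_2$. Taking $m_\pm$ of both sides shows that the sum on the left obeys a bound of the same form. Hence so does $w(V')$. This proves \eqref{lyap}.

Since $\nn_+\cdot\kk=iD_+(\kk)$, we have $\dot\Gamma_+=i\chi_0'(|\kk|)/|\kk|$, and therefore
\[
\int\frac{d\kk}{(2\pi)^2}\,\dot\Gamma_+(\kk)=-\frac i{2\pi}.
\]
This nonzero number is the chiral anomaly. Now \eqref{mass} gives
\[
d\rho(0)V=\Big(i\delta,\ \frac{ig}{2\pi}\Big)+\text{a term of size at most }C_0B^{-4}\|V^\flat\| .
\]
The $\delta$ and $g$ terms have norms at most $C_0B^2|\delta|$ and $C_0B^4|g|$. Hence $\|V\|\le C|d\rho(0)V|+C_0\|V^\flat\|$ for symmetric $V$, and \eqref{coord} follows on a small ball.
\end{proof}

\begin{lemma}\label{flow}
The flow is defined for all $j$. There is a fixed point $Y$ of $F_\infty$ with $\|Y\|\le C\e$ and $\|V_j-Y\|\le C\e2^{-j}$.
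\end{lemma}

\begin{proof}
We argue by induction, as long as the flow stays in the small ball. Let $Y_j=\Pi V_j$ and $y_j=\e+\max_{i\le j}\|Y_i\|$. Lemma \ref{contr} gives
\[
\|V_j-Y_j\|\le C\e2^{-j},\qquad Y_{j+1}=F_\infty Y_j+O(2^{-j}y_j).
\]
By \eqref{lyap}, $\|w(Y_{j+1})\|_2\le\frac14\|w(Y_j)\|_2+C2^{-j}y_j$. So both $\|w(Y_j)\|_2$ and $|\rho(Y_{j+1})-\rho(Y_j)|$ are at most $C2^{-j}y_j$. Then \eqref{coord} and \eqref{c2} give
\[
\|Y_{j+1}-Y_j\|\le C2^{-j}y_j+\tfrac14\|Y_j-Y_{j-1}\| ,
\]
whence $\|Y_{j+1}-Y_j\|\le C2^{-j}y_j$. Thus $y_{j+1}\le(1+C2^{-j})y_j$, and $y_j\le C\e$ for all $j$. Also $|p_j-p_0|\le C\e p_*$. This closes the induction and proves convergence.
\end{proof}

Define $\eta$ and $\nu$ by $\g^{2\eta}=1+z(Y)$ and $\nu=1-\cos p_\infty$, where $p_\infty=\lim p_j$. Lemma \ref{flow} gives
\begin{equation}\label{Z}
Z_j:=\prod_{i<j}\big(1+z(V_i)\big)=\g^{2\eta j}(1+O(\e)),\qquad|p_\infty-p_j|\le C\e\g^{-j}p_*,\qquad\nu=r(1+O(\e)).
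\end{equation}

\subsection{The critical exponent}

\begin{lemma}\label{eta}
With $b$ as in \eqref{b}, $\eta=b\la^2r+O(\e^3)$.
\end{lemma}

\begin{proof}
\emph{Step 1: $\eta$ in terms of $g=g(Y)$.} Let $\Theta=\chi/D_\infty$ and $\Theta'=\chi(\g\,\cdot)/D_\infty$. These covariances are odd, so $dF_\infty(0)$ fixes the $\delta$ and $g$ terms. Then \eqref{c2}, applied to $Y$ and $Y-Y^\flat$, gives $Y^\flat=O(\e^2)$. With $m=m(Y)$ and $z=z(Y)$, the fixed point equation becomes
\[
Y=\sigma\Big[T_{\Theta-\Theta'}Y-\int\psi^+(m+zD_\infty)\psi^-\Big]+O(\e^3).
\]
Apply $e^{\Delta_\Theta}$, use $e^{\Delta_\Theta}\sigma=\sigma e^{\Delta_{\Theta'}}$, and take the $z$ coefficient. The terms $z(e^{\Delta_\Theta}Y)$ cancel. So, up to $O(\e^3)$, $z$ is the $z$ coefficient of the second order graphs with lines $\Theta$, minus those with lines $\Theta'$. Near zero momentum only the graph with three lines contributes, and its kernel is $-g^2\Theta_+\Theta_-^2$.

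In position space $\Theta_\om(\xx)=h(|\xx|)/[2\pi(x_0+i\om x_1)]$, with $h(0)=0$ and $h(\infty)=1$. For $\Theta'$, replace $h(t)$ by $h(t/\g)$. Hence, up to $O(\e^3)$,
\[
z=g^2\int x_0\big(\Theta_+\Theta_-^2-\Theta'_+\Theta_-'^2\big)d\xx=\frac{g^2}{8\pi^2}\int_0^\infty\big(h(t)^3-h(t/\g)^3\big)\frac{dt}t=\frac{g^2\log\g}{8\pi^2}.
\]
Thus $\eta=g^2/(16\pi^2)+O(\e^3)$.

\emph{Step 2: $g$ in terms of $V_0$.} Put $\tilde g_j(V)=g(e^{\Delta_{\chi/D_j}}V)$. This is bounded, since self-contractions need only the determinant bound. The function $N_j=\tilde g_{j+1}\circ F_j-\tilde g_j$ vanishes at $0$ together with its differential, and $N_\infty(Y)=0$. By Lemmas \ref{contr} and \ref{flow}, $|N_j(V_j)|\le C\e^22^{-j}$. Summing over $j$ and using $Y^\flat=O(\e^2)$, we get $g=\tilde g_0(V_0)+O(\e^2)$. So, up to $O(\e^2)$, $g$ is the quartic coefficient of $e^{\Delta_{\Gamma_*+\chi_*/D}}W$ at the Fermi points.

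The terms of $W$ of degree at least six contribute $O(\e^2)$. In degree at least eight, the recursion \eqref{rec} holds with the factor $\g^{-3}+C_\g B^{-2}\le\frac12\g^{-2}$, so this part of $W_i$ is $O(\la^2\g^{-2i})$. The sextic part of $W$ is therefore $\sum_i\sigma_1^{N-i}E_i$, with $\|E_i\|\le C\la^2\g^{-2i}$. A monomial of $E_i$ with three or more gradients is reduced by $\g^{-3(N-i)}$. A monomial with two gradients is reduced by $\g^{-2(N-i)}$, but it contains two undifferentiated fields of the same type. It is tested against plane waves and a covariance which are Lipschitz in units $\ell$. Antisymmetry thus gives a factor of the diameter, that is, another $\g^{-(N-i)}$. The sum over $i$ is $O(\la^2\g^{-2N})$.

\emph{Step 3: the quartic part of $W$.} Order the vertices of a graph in time, and extend the external lines to $\pm\infty$. With four external lines, exactly two lines cross each time, so the graph is a ladder. At zero total momentum and frequency, the relative coordinate $x\ge1$ of the pair feels the potential $-2\la v$. Between rungs it propagates with
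\[
\KK_\ell=\int_0^\infty\chi_0(t/\ell^2)^2e^{2rt}\,e^{t\partial^2}dt ,
\]
where $\partial^2$ is the lattice Laplacian with a Dirichlet condition at $0$. We have $(-\partial^2)^{-1}=\KK$ and, by the sine transform, $|e^{t\partial^2}(x,y)|\le Cxy(1+t)^{-3/2}$. Hence $|\KK_\ell-\KK|\le Cxy/\ell$.

The first rung contributes
\[
-2\la\,\frac{\hat v(0)-\hat v(2p_0)}{\sin p_0}=-8\la\sin p_0\,\langle f,vf\rangle
\]
to $g$, and the full ladder replaces $v$ by $\sum_n(2\la)^nv(\KK_\ell v)^n$. So $g=-8\la A\sin p_0+O(\e^2)$. Since $\sin^2p_0=r(2-r)$, the lemma follows from Step 1.
\end{proof}

\subsection{The two point function in the metallic phase}\label{two}

Let $\beta r>10$. At step $j$ the shorter side of the torus is $s_j=\beta E_*\g^{-j}$. Let $J$ be the first index with $s_J\le1$. No allowed frequency lies in the disc of step $J$, so nothing is left to integrate there.

Define $V_j^\per$ for $j\le J$ by using $T^\per$, with the \emph{same} parameters $Z,\qq$ as on the plane. By Lemmas \ref{step} and \ref{first}, the differences $\|V^\per_j-V_j\|$ obey a recursion of the form \eqref{shadow}, with initial value at most $C\e e^{-c\sqrt{s_0}}$. Hence $\|V^\per_j\|\le C\e$ for all $j\le J$.

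Suppose that $\kk$ lies in the disc of step $j$ on the branch $\om$, with rescaled coordinate $\kk'$, but not in the next disc. Then $2/\g\le|\kk'|<3$. Let $\Sigma_j$ be the quadratic coefficient of $T^\per_{\chi/D_j}V_j^\per$. We claim that
\begin{equation}\label{claim}
|\Sigma_j(\kk')|\le C\e .
\end{equation}

Introduce a spectator field $\xi$, which will be taken constant. Substitute $\psi_\om^\pm+\frac12e^{\pm i\kk'\cdot\xx}\xi^\pm$ for $\psi^\pm_\om$ in $V_j^\per$. This adds a term $U$ with $\|U\|_2\le C\e$. After the full integration, the coefficient of $\xi^+\xi^-$ per unit volume is $\Sigma_j(\kk')/4$. By the remark after \eqref{same}, we can compute it by applying the remaining RG steps to $V^\per_j+U$. In doing so we rescale $\xi$ by $\g^{-3/4}$ instead of $\g^{-1/2}$.

After each step, remove the quadratic terms of $U$. Those of type $\xi\psi$ vanish by momentum conservation, and those of type $\xi^+\xi^-$ are set aside. What remains has at least four fields, at least one of which is $\xi$. By \eqref{near} and power counting, each later step multiplies its norm by at most $C_0\g^{-1/4}<1$. So the coefficient set aside after $i$ steps is $O(\e)$. In the units of step $j$ this is $O(\e\g^{-2i+3i/2})$, and summing over $i$ proves \eqref{claim}.

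Put $D^\nu(\kk)=-ik_0+1-\cos k-\nu$. From \eqref{S}, \eqref{same} and \eqref{claim},
\[
\hat S_{L,\beta}(\kk)=\frac{1+O(\e)}{Z_j\,D\big(k_0,\,k-\om(p_j-p_0)\big)}=\frac{1+O(\e)}{Z_j\,D^\nu(\kk)} .
\]
The second equality holds because both dispersions have size comparable to $r\g^{-j}$, and differ by $O(\e r\g^{-j})$ by \eqref{Z}. Also by \eqref{Z},
\[
Z_j^{-1}=(|D^\nu|/r)^{2\eta}(1+O(\e)).
\]
By Lemma \ref{eta}, $r^{2\eta}=1+O(\la^2r|\log r|)=1+O(\la)$. This proves item 1 for such $\kk$.

If $\kk$ lies in no disc, insert $\xi$ into $W^\per$ instead, with amplitude $c/(1+\ell|k|)$. The same argument gives \eqref{Sig}, and then \eqref{free}, because $|D|\ge cr$. When $\beta r\le10$ we already have \eqref{free}, and again $|D|\ge cr$. In both cases $D^\nu/D$ and $\min\{1,|D^\nu|\}^{2\eta}$ are $1+O(\la)$, so item 1 follows.

Finally, all the series used converge geometrically, uniformly in $L$ and $\beta$. Truncating them leaves finitely many Feynman graphs, each of which converges as $L\to\infty$ and, for $r\ne0$, then as $\beta\to\infty$. For $r=0$ we have $\e\to0$ as $\beta\to\infty$, and \eqref{free} gives $\hat S=1/D$. So the limit $\hat S$ exists, and Theorem \ref{main} is proved. \qed

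\end{document}
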